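\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remintro}[thmintro]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cset}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\B}{\widetilde B}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Acl}{\mathsf A}
\newcommand{\UU}{\mathsf U}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\ninv}{\mathbf{ninv}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\n}{\mathfrak n}
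\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Discriminants at arbitrary roots of unity]
{Discriminants of Quantum Cluster Algebras\\ at Arbitrary Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Trampel and Yakimov showed that the discriminant of a root of unity
quantum cluster algebra is an integer times a monomial in the frozen variables.
They assumed that the order of the root is odd and coprime to the symmetrizers,
and that the algebra is free over its canonical central subalgebra. We remove
both assumptions, determine the exponents, and allow the full center. Without
freeness, the formula computes the reflexive hull of the discriminant ideal, and
it computes the ideal itself exactly when the algebra is finite projective. For
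locally acyclic cluster algebras we find the rank of the trace form at every
point off the frozen divisors. Along the way we describe the center at every root
of unity in terms of a rescaled classical cluster algebra, and we prove that the
exchange graph is always the classical one. As an application we compute the
discriminants of all quantum unipotent cells at all roots of unity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quantum cluster algebras and their discriminants}
The cluster algebras of Fomin and Zelevinsky \cite{FZ} were quantized by
Berenstein and Zelevinsky \cite{BZ}. Nguyen, Trampel and Yakimov \cite{NTY}
developed a version in which the parameter $\zeta=\ep^{1/2}$ is a primitive
$\ell$-th root of unity. The resulting algebras are orders in division algebras
of finite dimension over their centers. The discriminant of such an order
constrains its automorphisms \cite{CPWZ} and detects its irreducible
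representations of nonmaximal dimension \cite{BY}.

The main theorem of \cite{NTY} (Theorem B there) concerns the discriminant over
the subalgebra generated by the $\ell$-th powers of the cluster variables. It
states that this discriminant is $\ell^{N\ell^N}\prod_i x_i^{\ell a_i}$ for some
unspecified integers $a_i\geq 0$. Here $N$ is the size of a cluster and the $x_i$
are the noninverted frozen variables. There are two hypotheses:
\begin{description}
\item[(Coprime)] $\ell$ is odd and coprime to the symmetrizers $d_k$ of the
exchange matrix;
\item[(Free)] the algebra is free over that central subalgebra.
\end{description}
Later work treats maximal orders and traces \cite{HLY}, Azumaya loci \cite{MNTY}
and relative automorphism groups \cite{WY}. In those papers the identification of
a central subalgebra with a classical cluster algebra still rests on (Coprime),
and it is pointed out in \cite{HLY} that freeness is rare. In this paper we remove
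both hypotheses.

\subsection{Centers at arbitrary roots of unity}
We work over any subring $R\subseteq\Cset$ containing $\zeta$, for instance
$\Z[\zeta]$. Let $[1,N]=\ex\sqcup\inv\sqcup\ninv$ be the partition into
exchangeable, inverted frozen and noninverted frozen indices. Let $\B=(b_{ik})$
be the exchange matrix, with columns $b^k$, and let $\La$ be the form of the
initial seed. For a nonempty set of seeds $\Theta$ we have the algebra
$\Acl_\ep(\Theta)$ generated by their cluster variables and the intersection
$\UU_\ep(\Theta)$ of their mixed quantum tori (Sect.~\ref{seeds}).

For $k\in\ex$ let $\ell_k$ be the order of $\ep^{d_k}$, and for frozen $i$ put
$\ell_i=1$. Define lattices $Q\subseteq K\subseteq P\subseteq\Z^N$ by
\begin{equation}\label{lattices}
Q=\sum_{k\in\ex}\Z\,\ell_kb^k,\qquad
K=\{f\mid \ep^{\La(f,g)}=1\ \forall g\},\qquad
P=\bigoplus_i\Z\,\ell_ie_i .
\end{equation}
Let $\Acl^\vee(\Theta)\subseteq\UU^\vee(\Theta)$ be the corresponding classical
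algebras over $R$ for the matrix
\[
\B^\vee=(b_{ik}\ell_k/\ell_i).
\]
They are graded by the finite group $P/K$.

\begin{thmintro}\label{A}
Let $\zeta$ be a root of unity of any order.
\begin{enumerate}
\item The $\ell_k$-th powers of the $k$-th cluster variables ($k\in[1,N]$) of
the seeds in $\Theta$, together with the $x_i^{-1}$ for $i\in\inv$, generate a
$2$-cocycle twist of $\Acl^\vee(\Theta)$.
\item The center of $\UU_\ep(\Theta)$ is isomorphic to the degree zero part of
$\UU^\vee(\Theta)$.
\item The exchange graph is canonically isomorphic to the classical exchange
graph of $\B$.
\end{enumerate}
\end{thmintro}

This extends \cite[Theorem A(2),(3)]{NTY}, where (Coprime) is assumed. An earlier
Frobenius map, under a stronger coprimality condition, is due to Fock and
Goncharov \cite{FG}. The rescaling is modelled on that of Cartan data in Lusztig's
quantum Frobenius map \cite[Ch.~35]{L}. If $\ell$ is odd and divisible by all
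$d_k$, the principal part of $\B^\vee$ is Langlands dual to that of $\B$.
Symmetrizer-dependent powers were recently used by Liu and Liu \cite{LL} to
realize a dual cluster algebra as the center of a particular root of unity
deformation in the sink-recurrent case. Theorem~\ref{A} imposes no condition on
the seed, on the rank of $\B$ or on $\ell$.

\subsection{Discriminants}
Call a finite index subgroup $L\subseteq\Z^N$ \emph{admissible} if
$Q\subseteq L\subseteq K$. It determines a central subalgebra
$C\subseteq\UU_\ep(\Theta)$, isomorphic to the degree zero part of
$\UU^\vee(\Theta)$ for a grading by $P/L$. The choice $L=K$ gives the full center.
Under (Coprime), $L=\ell\Z^N$ gives the setting of \cite{NTY,HLY}. Put
\begin{equation}\label{Delta}
n=[\Z^N:L],\qquad m_i=\gcd\{f_i\mid f\in L\},\qquad
\Delta=n^n\prod_{i\in\ninv}x_i^{\,n(m_i-1)} .
\end{equation}
For a subalgebra $A\subseteq\UU_\ep(\Theta)$, the \emph{modified discriminant
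ideal} $\MD(A)$ of \cite{CPWZ} is the ideal of $C$ generated by all
$\det(\tr(a_ia'_j))_{i,j=1}^n$ with $a_i,a'_j\in A$. Here $\tr$ is the regular
trace.

\begin{thmintro}\label{B}
Let $\zeta$ be a root of unity of any order, $L$ an admissible lattice, $\Theta$ a
nonempty set of seeds, and $A$ an algebra with
$\Acl_\ep(\Theta)\subseteq A\subseteq\UU_\ep(\Theta)$.
\begin{enumerate}
\item We have $\MD(A)=\Delta J$ for an ideal $J\subseteq C$ with $(C:J)=C$. Thus
the reflexive hull of $\MD(A)$ is the principal ideal $\Delta C$.
\item Suppose $C\subseteq A$. Then $\MD(A)=\Delta C$ if and only if $A$ is a
finite projective $C$-module. If $A$ is a finite $C$-module, the zero locus of $J$
is the set of primes at which $A$ is not free.
\end{enumerate}
\end{thmintro}

In particular, the unknown exponents of \cite{NTY} all equal
$a_i=\ell^{N-1}(\ell-1)$ (Corollary~\ref{free}). Reflexive hull discriminants were
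introduced by Chan, Gaddis, Won and Zhang \cite{CGWZ1}, who treated skew
polynomial rings and quantum generalized Weyl algebras. Our computation inside a
single torus follows the skew polynomial case \cite{CPWZ,CGWZ1}, for which the
numbers $m_i$ appear in \cite{CGWZ2}. The reduction to tori by localization comes
from \cite{NTY}.

It remains to locate the zeros of $J$. Call a prime $\p\subset C$ \emph{interior}
if it contains no power of a frozen variable. Let $\gamma(\p)$ be the order of the
stabilizer, in the character group of $P/L$, of a point above $\p$. The definition
for arbitrary primes is in Sect.~\ref{rank}.

\begin{thmintro}\label{C}
Let $\Theta$ be the set of all seeds, $A=\UU_\ep(\Theta)$, and $\p$ an interior
prime.
\begin{enumerate}
\item If $\gamma(\p)>1$, then $J\subseteq\p$.
\item Suppose that, in some seed, the cluster variables vanishing at $\p$ span an
acyclic quiver. Then the form $\tr(aa')/n$ has rank exactly $n/\gamma(\p)$ at
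$\p$. In particular, $J\subseteq\p$ if and only if $\gamma(\p)>1$.
\item The last equivalence also holds below every smooth closed point of
$\Spec\UU^\vee(\Theta)$, provided that $R=\Cset$, $\ninv=\varnothing$, $\B$ has
full rank, and $\Acl^\vee(\Theta)=\UU^\vee(\Theta)$ is finitely generated.
\end{enumerate}
\end{thmintro}

Part (2) applies to all interior primes when $\B^\vee$ is locally acyclic. It holds
over $\Z[\zeta]$, also at primes dividing $\ell$. The closest earlier result is
\cite[Theorem B]{MNTY}, by which smooth interior points are fully Azumaya. That
theorem is over $\Cset$ and assumes (Coprime), an integral compatible lift of
$\La$, finite generation and $\Acl_\ep=\UU_\ep$. Part (3) is an analogue for all
roots of unity, and its proof uses the Poisson geometry of \cite{MNTY}.

\subsection{Quantum unipotent cells}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with symmetrizing integers
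$\mathsf d_i$. Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression, with support
$\mathcal S(w)$. Denote by $A_\ep(\n_+(w))$ the integral form over $\Z[\zeta]$ of
the quantum unipotent cell \cite{DKP,NTY}. It has dual PBW generators
$F_1,\dots,F_N$ and unipotent minors $D_i=D_{\varpi_i,w\varpi_i}$. Let $r_i$ be the
order of $\ep^{2\mathsf d_i}$.

\begin{thmintro}\label{D}
For all $\mathfrak g$, $w$ and $\ell$ the following hold.
\begin{enumerate}
\item $A_\ep(\n_+(w))$ equals its upper quantum cluster algebra. The reflexive hull
of its discriminant ideal over its center is generated by
$n^n\prod_{i\in\mathcal S(w)}D_i^{\,n(m_i-1)}$, with $n$ and $m_i$ given by
\eqref{Delta} for $L=K$.
\item If $\ell$ is odd, the elements $F_j^{\,r_{i_j}}$ generate a central polynomial
algebra over which $A_\ep(\n_+(w))$ is free of rank $n=r_{i_1}\cdots r_{i_N}$. Up to
a unit of $\Z[\zeta]$, the discriminant is
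\[
n^n\prod_{i\in\mathcal S(w)}D_i^{\,n(r_i-1)} .
\]
\end{enumerate}
\end{thmintro}

The case of part (2) in which all $r_i=\ell$ is \cite[Theorem C]{NTY}.

\begin{remintro}
We do not determine the zeros of $J$ in full generality. Under (Coprime) and with
$\ell>1$, one may ask whether its interior zeros in characteristic zero are exactly
the singular points. We leave this open beyond the cases in Theorem~\ref{C}. For
$\ell$ a power of a prime $p$ we prove the corresponding statement in the fiber over
$p$, frozen divisors included, when the cluster algebra over $\mathbb F_p$ is
finitely generated and equals its upper cluster algebra (Proposition~\ref{Kunz}).
\end{remintro}

\subsection{Notation}
The standard basis of $\Z^N$ is $e_1,\dots,e_N$, and $[f]_+$ is the coordinatewise
positive part of $f$. We write $a\doteq b$ if $a=\pm\zeta^jb$ for some $j$. For an
ideal $J$ of a domain $C$, set $(C:J)=\{c\in\Fract C\mid cJ\subseteq C\}$.

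\section{Preliminaries on root of unity quantum cluster algebras}
This section fixes conventions and states the known results on seeds that we use.

\subsection{Seeds and mutation}\label{seeds}
We follow \cite[Sect.~3]{NTY}. A seed consists of an integer $N\times\ex$ matrix
$\B$, an alternating form $\La\colon\Z^N\times\Z^N\to\Z/\ell$, and $R$-linearly
independent elements $M(f)$, $f\in\Z^N$, of a division algebra $\FF$ such that
\[
M(f)M(g)=\zeta^{\La(f,g)}M(f+g).
\]
Their span $\widehat\TT$ has $\FF$ as its division ring of fractions. The cluster
variables are $x_i=M(e_i)$. One requires positive integers $d_k$, $k\in\ex$, with
$d_jb_{jk}=-d_kb_{kj}$ and
\begin{equation}\label{compat}
\La(b^k,f)=d_kf_k\pmod\ell\qquad(k\in\ex,\ f\in\Z^N).
\end{equation}
For $k\in\ex$ let $E$ be the involution of $\Z^N$ with $Ee_k=-e_k+[-b^k]_+$ and
$Ee_j=e_j$ for $j\neq k$. Mutation $\mu_k$ keeps the $x_j$, $j\neq k$, and is given by
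\begin{equation}\label{mut}
\begin{gathered}
x_k'=M(Ee_k)+M(Ee_k+b^k),\qquad \La'(f,g)=\La(Ef,Eg),\\
Eb'^{\,k}=-b^k,\qquad Eb'^{\,j}=b^j+[b_{kj}]_+b^k\quad(j\neq k).
\end{gathered}
\end{equation}
It preserves \eqref{compat}. We index seeds by the vertices $t$ of the
$|\ex|$-regular tree and write $M_t$, $x_{t,i}$, $b_t^k$, and so on. The subscript is
dropped for the initial seed, or when the seed is clear.

The \emph{mixed torus} $\TT_t$ is the span of the $M_t(f)$ with $f$ in
\[
\Z^N_\geq=\{f\in\Z^N\mid f_i\geq0\text{ for }i\in\ninv\}.
\]
Put $\UU_\ep(\Theta)=\bigcap_{t\in\Theta}\TT_t$. Let $\Acl_\ep(\Theta)$ be the
$R$-algebra generated by the $x_{t,j}$, $t\in\Theta$, and the $x_i^{-1}$, $i\in\inv$.
By the Laurent phenomenon \cite[Theorem 3.10]{NTY}, every cluster variable lies in
every $\TT_t$. For $\ell=1$ these are the classical notions.

Define $Q_t$ and $K_t$ by \eqref{lattices} for the seed $t$. Equation \eqref{compat}
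gives $Q_t\subseteq K_t\subseteq P$. In particular $\B^\vee$ is an integer matrix. Its
principal part is skew-symmetrized by the $d_k\ell_k^2$, and the rescaling
$\B\mapsto\B^\vee$ commutes with mutation.

\begin{lemma}\label{basis}
Let $L'\subseteq K_t$ have finite index, and let $F'$ be the fraction field of the
span of $M_t(L')$. The $M_t(f)$, for $f$ in a transversal of $\Z^N/L'$, form an
$F'$-basis of $\FF$. If $L'=K_t$, then $F'$ is the center of $\FF$.
\end{lemma}

\begin{proof}
These monomials form an $F'$-basis of the central localization $\widehat\TT_tF'$.
This is a finite dimensional domain, hence a division ring, hence equal to $\FF$.
For $L'=K_t$, conjugation by monomials acts on the basis by distinct characters.
\end{proof}

\subsection{Exchange graphs}
The $c$-vectors $c_{t,k}$ of $\B$ are the columns of the lower block in the mutations
of $\binom{B}{I}$, where $B$ is the principal part of $\B$. We say that two seeds
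\emph{agree up to} a permutation $\sigma$ of $\ex$ if relabelling by $\sigma$ turns
one into the other.

\begin{theorem}\label{sync}
\textup{(1) \cite[Sects.~4, 5]{N}} In a classical cluster algebra of geometric type,
$x_{t',k}=x_{t,\sigma(k)}$ for all $k\in\ex$ if and only if
$c_{t',k}=c_{t,\sigma(k)}$ for all $k\in\ex$. In that case the two seeds agree up to
$\sigma$.

\textup{(2) \cite[Theorem 6.1]{BZ}} Two seeds of a quantum cluster algebra over
$\Z[q^{\pm1/2}]$ agree up to $\sigma$ if and only if their specializations at
$q^{1/2}=1$ do.
\end{theorem}

\section{Central subalgebras at arbitrary roots of unity}
In this section we construct a Frobenius map without (Coprime) and prove
Theorem~\ref{A}.

\subsection{Powers of cluster variables}
For $k\in\ex$ put
\[
\eta_k=\zeta^{d_k\ell_k^2}\in\{\pm1\},\qquad y_{t,k}=\eta_kM_t(\ell_kb_t^k).
\]
The elements $y_{t,k}$ are central.

\begin{lemma}\label{power}
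If $t'=\mu_kt$ and $f\in P$, then $Ef\in P$ and
\begin{equation}\label{qmut}
M_{t'}(f)=M_t(Ef)\,(1+y_{t,k})^{f_k/\ell_k}.
\end{equation}
\end{lemma}

\begin{proof}
We have $EP=P$ because $\ell_kb^k\in P$. Let $g=Ee_k$, so that $\La(g,b^k)=d_k$. The
two summands of $x'_k$ commute up to $\ep^{d_k}$, which has order $\ell_k$. As in
\cite[Proposition 4.4]{NTY}, the quantum binomial formula gives
\[
(x_k')^{\ell_k}=M_t(\ell_kg)+M_t(\ell_kg+\ell_kb^k)=M_t(\ell_kg)(1+y_{t,k}).
\]
Thus \eqref{qmut} holds on the basis $\{\ell_ie_i\}$ of $P$. By the formula for
$\La'$ in \eqref{mut}, both sides obey the same multiplication rule, so it holds on $P$.
\end{proof}

Let $R[P]$ be the group algebra, with basis $z^f$, and let $\FF^\vee=\Fract R[P]$. We
realize the classical seeds of $\B^\vee$ in $\FF^\vee$, with initial cluster
$(z^{\ell_ie_i})_i$. Denote their cluster variables by $z_{t,i}$, and put
$z_t^f=\prod_iz_{t,i}^{f_i/\ell_i}$ for $f\in P$. Classical mutation reads
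\begin{equation}\label{cmut}
z_{t'}^f=z_t^{Ef}\,\big(1+z_t^{\ell_kb_t^k}\big)^{f_k/\ell_k}.
\end{equation}

Let $L$ be admissible. The field $\FF^\vee=\bigoplus_{g\in P/L}z^g\Fract R[L]$ is
graded by $P/L$. By \eqref{mut}, $K_{t'}=EK_t$, and $Q_{t'}=EQ_t$ because $\ell_k$
divides $\ell_jb_{kj}$. Induction with \eqref{cmut} now shows that all $z_t^f$ are
homogeneous, and that the lattices $L_t=\{f\in P\mid\deg z_t^f=0\}$ satisfy
\[
Q_t\subseteq L_t\subseteq K_t,\qquad L_{t'}=EL_t .
\]
In particular $\Acl^\vee(\Theta)$ and $\UU^\vee(\Theta)$ are graded.

\begin{lemma}\label{invariants}
The numbers $[\Z^N:L_t]$ and $\gcd\{f_i\mid f\in L_t\}$, for $i$ frozen, do not depend
on $t$.
\end{lemma}

\begin{proof}
The first claim is clear. For $f\in L_t$ we have $(Ef)_i=f_i+f_k[-b_{ik}]_+$. The last
term is a multiple of $\ell_kb_{ik}$, which is the $i$-th coordinate of
$\ell_kb^k\in L_t$. So the gcd for $t$ divides the gcd for $t'$, and conversely by
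symmetry.
\end{proof}

\subsection{The Frobenius map}

\begin{theorem}\label{Frob}
There is an injective $R$-linear map $\Phi\colon\FF^\vee\to\FF$ with the following
properties.
\begin{enumerate}
\item It restricts to a field isomorphism from $\Fract R[K]$ onto the center of $\FF$,
and it is linear with respect to this isomorphism.
\item If $a,b$ are homogeneous for $P/K$, then $\Phi(a)\Phi(b)\doteq\Phi(ab)$, with a
factor that depends only on their degrees.
\item $\Phi(z_t^f)\doteq M_t(f)$ for all seeds $t$ and all $f\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find a homomorphism $\phi\colon K\to\FF^\times$ with $\phi(h)=\pm M(h)$ and
$\phi(\ell_kb^k)=y_k$. The elements $\pm M(h)$, $h\in K$, form an abelian group. It is
an extension of the free abelian group $K$, so it has a splitting $\phi_0$. Write
$y_k=\xi_k\phi_0(\ell_kb^k)$ with $\xi_k=\pm1$. We need a character of $K/2K$ with the
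values $\xi_k$ on the $\ell_kb^k$. Since $\phi_0(2h)=M(2h)$, it exists provided that
\[
\sum_{k\in I}\ell_kb^k=2h,\quad I\subseteq\ex,\ h\in K
\qquad\Longrightarrow\qquad \prod_{k\in I}y_k=M(2h).
\]
Given such a relation and $j\in I$, equation \eqref{compat} yields
$\zeta^{\ell_jd_j}=\zeta^{\La(2h,e_j)}=1$. Hence $\eta_j=1$, and
$\zeta^{\La(\ell_jb^j,f)}=1$ for all $f$. This proves the implication.

By Lemma~\ref{basis}, $\phi$ extends to an isomorphism from $\Fract R[K]$ onto the
center. Choose representatives $g$ of $P/K$, including $0$, and set
$\Phi(z^gc)=M(g)\phi(c)$ for $c\in\Fract R[K]$. This map is injective and satisfies
(1) and (2).

We prove (3) by induction on $t$, together with the exact equalities
\begin{equation}\label{exacty}
\Phi\big(z_t^{\ell_jb_t^j}\big)=y_{t,j}\qquad(j\in\ex).
\end{equation}
Both hold for the initial seed. Assume them for $t$, and let $t'=\mu_kt$. Comparing
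\eqref{qmut} with \eqref{cmut} gives (3) for $t'$. For $j=k$, mutation inverts both
sides of \eqref{exacty}. For $j\neq k$ put $\beta=\ell_jb_{kj}/\ell_k$, $c=[\beta]_+$
and $f=\ell_jb_{t'}^j$. Then $Ef=\ell_jb^j+c\,\ell_kb^k$ and $f_k/\ell_k=-\beta$. By
\eqref{compat},
\[
y_{t,j}\,y_{t,k}^{\,c}=\eta_j\eta_k^{\,c-c\beta}M_t(Ef)=\eta_jM_t(Ef),
\]
since $c-c\beta=c-c^2$ is even. Therefore
$\Phi(z_{t'}^f)=\eta_jM_t(Ef)(1+y_{t,k})^{-\beta}=y_{t',j}$.
\end{proof}

For an admissible lattice $L$ define
\[
F=\Phi(\Fract R[L]),\qquad C_t=\TT_t\cap F,\qquad
C(\Theta)=\UU_\ep(\Theta)\cap F=\bigcap_{t\in\Theta}C_t .
\]

\begin{corollary}\label{center}
For every $t$, the algebra $C_t$ is the span of $M_t(L_t\cap\Z^N_\geq)$ and has
fraction field $F$. The map $\Phi$ is an isomorphism from the degree zero part of
$\UU^\vee(\Theta)$ onto $C(\Theta)$. For $L=K$, the algebra $C(\Theta)$ is the center
of $\UU_\ep(\Theta)$.
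\end{corollary}

\begin{proof}
The degree zero subfield of $\FF^\vee$ is generated over $R$ by the $z_t^f$,
$f\in L_t$. Apply Theorem~\ref{Frob} and Lemma~\ref{basis}, and intersect over
$\Theta$. For the last claim, note that $\UU_\ep(\Theta)$ contains a cluster and so
generates $\FF$ as a division ring.
\end{proof}

Theorem~\ref{Frob} and Corollary~\ref{center} give parts (1) and (2) of
Theorem~\ref{A}.

\subsection{Exchange graphs at arbitrary roots of unity}
The next statement is Theorem~\ref{A}(3).

\begin{theorem}
The root of unity seeds $t$ and $t'$ agree up to $\sigma$ if and only if the classical
seeds $t$ and $t'$ of $\B$ do.
\end{theorem}

\begin{proof}
Suppose that the root of unity seeds agree. Then $\ell_{\sigma(k)}=\ell_k$ by
\eqref{compat}, so $z_{t',k}\doteq z_{t,\sigma(k)}$ by Theorem~\ref{Frob}. Both sides
are subtraction-free in the initial variables, so they are equal. The $c$-vectors of
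$\B^\vee$ are $\ell_k\diag(\ell_j)^{-1}c_{t,k}$, because rescaling commutes with
mutation. Now apply Theorem~\ref{sync}(1), first to $\B^\vee$ and then to $\B$.

For the converse, lift $\La$ to a skew-symmetric integer matrix $\La_0$. Let
$\widetilde D$ be the $\ex\times N$ matrix $(d_k\delta_{ki})$ and put
$G=\B^\top\La_0-\widetilde D$. Then $G\equiv0\pmod\ell$ and $G\B$ is skew-symmetric.
The matrices
\[
\widehat B=\begin{pmatrix}\B\\ I\end{pmatrix},\qquad
\widehat\La=\begin{pmatrix}\La_0&G^\top\\-G&G\B\end{pmatrix}
\]
satisfy $\widehat B^\top\widehat\La=(\widetilde D\ \ 0)$. So they define a quantum
cluster algebra over $\Z[q^{\pm1/2}]$, and $\widehat\La_t\equiv\La_t\oplus0\pmod\ell$
for all $t$. Sending $q^{1/2}$ to $\zeta$ and the new frozen variables to $1$ defines a
homomorphism from its initial quantum torus to $\widehat\TT$. By induction on the
exchange relations, it maps the quantum cluster variables to the $x_{t,i}$. If the
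classical seeds of $\B$ agree up to $\sigma$, then by Theorem~\ref{sync} so do the
classical and the quantum seeds of $\widehat B$. Hence so do their images.
\end{proof}

\section{Discriminants without freeness}
In this section we prove Theorem~\ref{B} and derive the free case from it.

\subsection{The trace}
Fix $L$, $\Theta$ and $A$ as in Theorem~\ref{B}, and put $C=C(\Theta)$. The regular
trace $\tr(a)$ is the trace of left multiplication by $a$ on the $n$-dimensional
$F$-space $\FF$. Put $\tau=\tr/n$. In the basis of Lemma~\ref{basis} one sees that, for
every seed,
\begin{equation}\label{tau}
\tau(M_t(f))=\begin{cases}M_t(f),&f\in L_t,\\0,&f\notin L_t.\end{cases}
\end{equation}
So $\tau$ maps $\UU_\ep(\Theta)$ onto $C$; compare \cite[Theorems A and B]{HLY}. Let
$\delta=\Delta/n^n$. It lies in $C$ because $n\Z^N\subseteq L_t$. Let $J$ be the
$C$-submodule of $F$ generated by the elements
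\begin{equation}\label{gen}
\delta^{-1}\det\big(\tau(a_ia'_j)\big)_{i,j=1}^n,\qquad a_i,a_j'\in A .
\end{equation}
By definition $\MD(A)=\Delta J$.

\subsection{Proof of Theorem \ref{B}}\label{proofB}
(1) Let $t\in\Theta$. The algebra $A$ contains the $x_{t,j}$, and $C_t$ contains
$x_{t,j}^{-n}$ for $j\notin\ninv$. Hence $AC_t=\TT_t$. By multilinearity, $JC_t$ is
generated over $C_t$ by the expressions \eqref{gen} with $a_i=M_t(f^i)$,
$a'_j=M_t(g^j)$ and $f^i,g^j\in\Z^N_\geq$.

If two of the $f^i$, or two of the $g^j$, are congruent modulo $L_t$, the determinant
vanishes. Otherwise both families are transversals of $\Z^N/L_t$. By \eqref{tau} the
matrix then has one nonzero entry in each row and column, and
\begin{equation}\label{monomial}
\delta^{-1}\det\big(\tau(a_ia'_j)\big)\doteq M_t(h),\qquad
h=\sum_jf^j+\sum_jg^j-\sum_{i\in\ninv}n(m_i-1)e_i .
\end{equation}

Fix $i\in\ninv$. By Lemma~\ref{invariants}, the $i$-th coordinate induces a surjection
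$\Z^N/L_t\to\Z/m_i$, whose fibers have $n/m_i$ elements. So the $i$-th coordinates of a
transversal in $\Z^N_\geq$ add up to at least
\[
\frac n{m_i}\big(0+1+\dots+(m_i-1)\big)=\frac{n(m_i-1)}2 .
\]
This bound is attained: choose representatives with $i$-th coordinate in $[0,m_i-1]$,
and add multiples of $ne_j$, $j\neq i$, to move them into $\Z^N_\geq$. Thus $h_i\geq0$
always holds in \eqref{monomial}, and $h_i=0$ for some choice of transversals.

The inequalities give $J\subseteq C_t$ for all $t\in\Theta$, so $J\subseteq C$. Now let
$c\in F$ satisfy $cJ\subseteq C$. Then $cM_t(h)\in C_t$ for all $h$ as in
\eqref{monomial}. Hence $c\in\widehat\TT_t$, and the choices with $h_i=0$ show that $c$
involves no negative power of $x_i$ for $i\in\ninv$. So $c\in C_t$ for all
$t\in\Theta$. This proves $(C:J)=C$, and therefore $(C:(C:\MD(A)))=\Delta C$.

(2) Let $u\neq0$ be one of the generators \eqref{gen}. Then $a_1,\dots,a_n$ is an
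$F$-basis of $\FF$. If $a=\sum c_ia_i\in A$, then $uc_i$ is the generator obtained by
replacing $a_i$ with $a$, so $uc_i\in C$. Thus $A[u^{-1}]$ is free over $C[u^{-1}]$
with basis $a_1,\dots,a_n$. It follows that $A$ is free at every prime not containing
$J$, and that $A$ is finite projective if $J=C$.

Conversely, let $A$ be a finite $C$-module. Then $J$ is finitely generated, so
$(C_\p:J_\p)=C_\p$ for every prime $\p$. If $A_\p$ is free, then $J_\p$ is principal,
and hence $J_\p=C_\p$. \qed

\subsection{The free case and an example}
A set of seeds is a \emph{nerve} if it is connected and contains, for each $k\in\ex$,
two seeds related by $\mu_k$.

\begin{corollary}\label{free}
Let $R=\Z[\zeta]$ and let $\Theta$ be a nerve. Suppose that $A$ is free over a subring
$C'\subseteq A\cap C$ with fraction field $F$. Then $d(A/C')=u\Delta$, where $u\in C$
is a unit of $R$ times a Laurent monomial in the $x_i$, $i\in\inv$. In the setting of
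\cite[Theorem B(1)]{NTY}, the discriminant is
\[
\ell^{N\ell^N}\prod_{i\in\ninv}x_i^{\,\ell^N(\ell-1)} .
\]
\end{corollary}

\begin{proof}
Here $J$ is generated by $u=d(A/C')/\Delta$, so $u\in C^\times$. For each $t\in\Theta$,
the element $u$ is therefore a unit of $R$ times a monomial $M_t(f^t)$, where $f^t$
vanishes on $\ninv$. The element $1+y_{t,k}$ is a binomial or equals $2$, so it is not
a unit of $\widehat\TT_t$. If $t$ and $t'=\mu_kt$ lie in $\Theta$, then \eqref{qmut}
forces $f^{t'}_k=0$ and $f^{t'}=f^t$. Since $\Theta$ is a nerve, $f^t$ is constant and
vanishes on $\ex$. In the setting of \cite{NTY} we have $L=\ell\Z^N$, $n=\ell^N$ and
$m_i=\ell$, and $u$ is a unit of $C'$.
\end{proof}

\begin{example}
Hypothesis (Free) fails already for the exchange matrix of $\mathrm{Gr}(2,4)$. Take
$R=\Cset$, $N=5$, $\ex=\{1\}$, $\inv=\varnothing$ and $b^1=(0,1,1,-1,-1)$. Let
$\La(f,g)=f_2g_1-f_1g_2$, let $\ell>1$ be odd, and let $L=\ell\Z^5$. The cluster algebra
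equals the upper cluster algebra and is free over $\Cset[x_2,\dots,x_5]$ on the powers
of $x_1$ and of $x_1'$. Its Hilbert series is $h(v)=(1+v)/(1-v)^5$, and that of $C$ is
$h(v^\ell)$. The quotient $h(v)/h(v^\ell)$ has a pole at $e^{\pi\sqrt{-1}/\ell}$. So the
algebra is not free, and being graded it is not projective. Hence $J\neq C$, and the
reflexive hull cannot be omitted from Theorem~\ref{B}(1).
\end{example}

\section{Zero loci of discriminant ideals}
In this section we prove Theorem~\ref{C}. Throughout, $\Theta$ is the set of all seeds,
$U=A=\UU_\ep(\Theta)$ and $U^\vee=\UU^\vee(\Theta)$. We identify $C$ with the degree
zero part of $U^\vee$ by means of $\Phi$.

\subsection{Ranks and stabilizers}\label{rank}
Let $\p\subset C$ be a prime with residue field $\kappa$. Let $\rho(\p)\leq n$ be the
rank over $\kappa$ of the matrix $(\tau(aa'))_{a,a'\in U}$. If $\p$ is interior, then
$J\subseteq\p$ if and only if $\rho(\p)<n$. When $R=\Cset$, $U$ is affine and finite
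over $C$, and $\p$ is maximal, $\rho(\p)$ is the sum of the squares of the dimensions
of the simple $U/\p U$-modules \cite{BY}.

Choose a prime $\Pp$ of the integral extension $U^\vee$ lying over $\p$. A homogeneous
element lies in $\Pp$ if and only if its $n$-th power lies in $\p$. We say that
$x_{t,k}$ \emph{vanishes at} $\p$ if $x_{t,k}^n\in\p$, that is, if $z_{t,k}\in\Pp$. The
degrees of the homogeneous elements outside $\Pp$ form a subgroup $H\subseteq P/L$, and
we set
\[
\gamma(\p)=[P/L:H].
\]
If $\Pp$ is a $\Cset$-point, this is the order of its stabilizer in
$\mathrm{Hom}(P/L,\Cset^\times)$.

\begin{proof}[Proof of Theorem \ref{C}(1)]
For $g\in P/L$ choose $v\neq0$ in the line $\Phi(\FF^\vee_g)$, and put
$\pi_g(a)=\tau(av^{-1})v$. This is an $F$-linear projection of rank one, independent of
$v$. By \eqref{tau}, in every seed it keeps the $M_t(f)$ with $f\in P$ and
$\deg z_t^f=g$, and it kills the other monomials. So $\pi_g(U)\subseteq\Phi(U^\vee_g)$.

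Suppose $J\not\subseteq\p$. By Sect.~\ref{proofB}, $U_\p$ has bases $(a_i)$ and
$(a_i^*)$ that are dual for $\tau$. Computing the trace of $\pi_g$ gives
\[
1=\sum_i\tau(\pi_g(a_i)a_i^*)=\sum_i\pi_g(a_i)\,\pi_{-g}(a_i^*).
\]
Hence $U^\vee_g\not\subseteq\Pp$ for every $g$, and $\gamma(\p)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{C}(2)}
Take the given seed as the initial one. Let $S=\{k\in\ex\mid z_k\in\Pp\}$. The quiver
has an arrow $j\to k$ when $b_{jk}>0$.

\smallskip\noindent
\emph{Step 1: reduction to a quiver without arrows.} This is Muller's argument
\cite{M1,M2}. If the quiver on $S$ has an arrow, some $k\in S$ has an outgoing arrow
but no incoming arrow within $S$. Exactly one of the two monomials in the exchange
relation for $z_kz_k'$ then lies in $\Pp$. This contradicts $z_k\in\Pp$. So $b_{jk}=0$
for $j,k\in S$. If $z'_k\notin\Pp$ for some $k\in S$, mutation at $k$ makes $S$ smaller
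and preserves this property. We may therefore assume that $z_k,z_k'\in\Pp$ for all
$k\in S$.

\smallskip\noindent
\emph{Step 2: localization.} Let $s=\prod_{j\notin S}x_j^n\in C\setminus\p$, and let
$\TT^\circ$ be the quantum torus generated by the $x_j^{\pm1}$, $j\notin S$. For
$\alpha\in\Z^S$ put
\[
w_\alpha=\prod_{\alpha_k\geq0}x_k^{\alpha_k}\prod_{\alpha_k<0}(x_k')^{-\alpha_k}.
\]
We claim that
\begin{equation}\label{local}
U[s^{-1}]=\bigoplus_{\alpha\in\Z^S}w_\alpha\TT^\circ .
\end{equation}
The inclusion $\supseteq$ is the Laurent phenomenon. For $S'\subseteq S$, mutating once
at each index of $S'$ gives a seed $t(S')$ in which $x_k$ is replaced by
$x_k'\in x_k^{-1}\TT^\circ$ for $k\in S'$. All the tori $\widehat\TT_{t(S')}$ are graded
subrings of $\bigoplus_{\alpha\in\Z^S}M(\alpha)\Fract\TT^\circ$, and they contain
$U[s^{-1}]$. For $S'=\{k\mid\alpha_k<0\}$, the degree $\alpha$ part of
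$\widehat\TT_{t(S')}$ is $w_\alpha\TT^\circ=\TT^\circ w_\alpha$. This proves
\eqref{local}.

Let $\pr\colon\Z^N\to\Z^S$ be the projection, with kernel $X^\circ$. Put
$P^\circ=P\cap X^\circ$, $L^\circ=L\cap X^\circ$ and $n^\circ=[X^\circ:L^\circ]$. The
classical case of \eqref{local} applies to $U^\vee[s^{-1}]$. Its part of $\Z^S$-degree
zero is $R[P^\circ]$, and by Step 1 all other parts lie in $\Pp[s^{-1}]$. Hence $H$ is
the image of $P^\circ$ in $P/L$, and
\begin{equation}\label{gamma}
\gamma(\p)=[\pr P:\pr L],\qquad
n=n^\circ\,[\Z^S:\pr L]=\gamma(\p)\,n^\circ\prod_{k\in S}\ell_k .
\end{equation}

\smallskip\noindent
\emph{Step 3: the rank.} The map $\tau$ preserves $\Z^S$-degrees. We just saw that the
elements of $C[s^{-1}]$ of nonzero degree vanish in $\kappa$. So $\rho(\p)$ is the sum,
over $\alpha\in\Z^S$, of the ranks of the pairings
\[
\TT^\circ\times\TT^\circ\to\kappa,\qquad (a,a')\mapsto\tau(a\,w_\alpha w_{-\alpha}\,a').
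\]
The algebra $\overline\TT=\TT^\circ\otimes_{\TT^\circ\cap F}\kappa$ is a twisted group
algebra of $X^\circ/L^\circ$, and $\tau$ induces a nondegenerate form on it. So the rank
for $\alpha$ is $\dim_\kappa w_\alpha w_{-\alpha}\overline\TT$.

For $k\in S$ let $Y_k=M(b^k)$. By \eqref{compat} it is central in $\TT^\circ$, and
$Y_kx_k=\ep^{d_k}x_kY_k$. We have $x'_k=M(Ee_k)(1+\zeta^{-d_k}Y_k)$. It follows that
$x_k^j(x_k')^j$ and $(x_k')^jx_k^j$ are invertible monomials of $\TT^\circ$ times
$p^-_{k,j}(Y_k)$ and $p^+_{k,j}(Y_k)$ respectively, where
\[
p^\pm_{k,j}(Y)=\prod_{i=1}^j\big(1+\zeta^{\pm(2i-1)d_k}Y\big),\qquad
p^\pm_{k,\ell_k}(Y)=1+\eta_kY^{\ell_k}.
\]
Thus $w_\alpha w_{-\alpha}$ is a unit times $\prod_{k\in S}p^\pm_{k,|\alpha_k|}(Y_k)$.

The element $1+\eta_kY_k^{\ell_k}=1+y_k$ vanishes in $\kappa$, because $z_kz'_k\in\Pp$.
Since $Q\subseteq L\subseteq K$, equation \eqref{compat} shows that
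$\sum_{k\in S}c_kb^k\in L$ if and only if $\ell_k\mid c_k$ for all $k$. Hence
$\overline\TT$ is free of rank $n^\circ/\prod_{k\in S}\ell_k$ over its central subalgebra
\[
\bigotimes_{k\in S}\kappa[Y_k]/(1+\eta_kY_k^{\ell_k}).
\]
In the $k$-th factor, $p^\pm_{k,j}$ generates an ideal of dimension $\max(\ell_k-j,0)$.
Indeed, it has degree $j$, it divides $p^\pm_{k,\ell_k}$ for $j\leq\ell_k$, and it is
divisible by $p^\pm_{k,\ell_k}$ for $j\geq\ell_k$. Since
$\sum_{j\in\Z}\max(\ell_k-|j|,0)=\ell_k^2$, we obtain
\[
\rho(\p)=\frac{n^\circ}{\prod_{k\in S}\ell_k}\prod_{k\in S}\ell_k^2=\frac n{\gamma(\p)}
\]
by \eqref{gamma}. \qed

\begin{corollary}
Suppose that the cluster algebra of $\B^\vee$, with all frozen variables inverted, is
locally acyclic in the sense of \cite{M1}. Then $\rho(\p)=n/\gamma(\p)$ for every
interior prime. If in addition \textup{(Coprime)} holds, $L\supseteq\ell\Z^N$ and
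$\ninv=\varnothing$, then $U$ is projective of rank $n$ over $C$ and $\MD(U)=n^nC$.
\end{corollary}

\begin{proof}
The spectrum of a locally acyclic cluster algebra is covered by acyclic cluster
localizations. So for each prime there is a seed in which the variables lying in that
prime span an acyclic quiver. Under the additional hypotheses $\ell_ke_k\in L_t$ for all
$t$ and $k\in\ex$, so $\gamma(\p)=1$ by \eqref{gamma}.
\end{proof}

\begin{example}
Let $N=2$, $\ex=\{1\}$, $\inv=\{2\}$, $b^1=de_2$ and $\La(e_2,e_1)=1$, where $\ell$ is
odd and $d\mid\ell$. Then $\ell_1=\ell/d$ and $K=\ell\Z^2$. The center is generated by
$x_1^\ell$, $(x_1')^\ell$ and $x_2^{\pm\ell}$, with
$x_1^\ell(x_1')^\ell=(1+x_2^\ell)^d$. Where $x_1$ and $x_1'$ both vanish, $\gamma=d$ and
$\rho=\ell^2/d$. So without (Coprime), projectivity can fail for an acyclic seed with
all frozen variables inverted.
\end{example}

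\subsection{Proof of Theorem \ref{C}(3)}
Let $\Pp$ be a smooth closed point with $\gamma(\p)=1$. In view of part (1), we must show
that $J\not\subseteq\p$.

Let $\Theta_t$ consist of a seed $t$ and its neighbors. Since $\B^\vee$ has full rank,
$\UU^\vee(\Theta_t)=U^\vee$ by \cite[Corollary 1.9]{BFZ}, so $C(\Theta_t)=C$. If
$a\in\UU_\ep(\Theta_t)$, then $\tau(aU)\subseteq C$, and hence
$\tau(a\TT_{t'})\subseteq C_{t'}$ for every seed $t'$. Consequently
\[
a=\sum_{f\in\Z^N/L_{t'}}\tau\big(aM_{t'}(-f)\big)M_{t'}(f)\in\TT_{t'} .
\]
Thus $U=\UU_\ep(\Theta_t)$.

For a linear map $\lambda\colon\Z^N\to\Cset$ define derivations $\theta_\lambda$ of $\FF$
and of $\FF^\vee$ by $M_t(f)\mapsto\lambda(f)M_t(f)$ and $z_t^f\mapsto\lambda(f)z_t^f$.
They agree on $F$, and the first commutes with $\tau$. For the mutation of $t$ at $j$,
\[
\theta_\lambda(x_j')=\lambda(Ee_j)\,x_j'+\lambda(b^j)\,M_t(Ee_j+b^j),
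\]
and the last monomial is $x_j^{-1}$ times a monomial in the other variables. So the
following derivations preserve all tori of $\Theta_t$, and hence preserve $U$:
\begin{enumerate}
\item[(i)] $\theta_\lambda$, where $\lambda(b_t^j)=0$ for all $j$;
\item[(ii)] $c\,\theta_\lambda$, where $\lambda(b_t^j)=0$ for all $j\neq k$, and
$c=vz_{t,k}\in C$ with $v\in U^\vee$ homogeneous.
\end{enumerate}
By the Leibniz rule for determinants they preserve $J$.

Since $\B^\vee$ has full rank, $U^\vee$ has a compatible Poisson bracket \cite{GSV}.
Compatibility gives $\{z_{t,k},-\}=z_{t,k}\theta_\lambda$ with $\lambda$ as in (ii).
Since $\gamma(\p)=1$, we can choose $v\notin\Pp$ in (ii). So the ideal $JU^\vee$ is stable
under the vector fields (i), and under the Hamiltonian field of each cluster variable
multiplied by a function that does not vanish at $\Pp$.

On a cluster torus, the Hamiltonian fields and the fields (i) span the tangent spaces,
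again by compatibility. By \cite[Theorem A]{MNTY}, the smooth locus of $\Spec U^\vee$ is
a single orbit of symplectic leaves under the torus that integrates (i). So these fields
span the tangent space at $\Pp$ as well. The Hamiltonians of the cluster variables
suffice, because the cluster variables and the inverses of the frozen ones generate
$U^\vee$. Now choose a nonzero element of $JU^\vee$ with the least order of vanishing at
$\Pp$. If this order were positive, one of our vector fields would lower it. Hence
$JU^\vee\not\subseteq\Pp$. \qed

\subsection{The fiber over a prime dividing $\ell$}
The next result covers all primes of the fiber, interior or not.

\begin{proposition}\label{Kunz}
Assume \textup{(Coprime)}, and let $\ell=p^a>1$, $R=\Z[\zeta]$ and $L=\ell\Z^N$. Suppose
that the cluster algebra $\Acl_p$ of $(\B,\inv)$ over $\mathbb F_p$ is finitely generated
and equals its upper cluster algebra. Then $C/(1-\zeta)C\cong\Acl_p$, and the zero locus
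of $J$ in $\Spec\Acl_p$ is the singular locus.
\end{proposition}

\begin{proof}
Let $\pi=1-\zeta$. Then $\TT_t/\pi\TT_t$ is a commutative mixed Laurent ring over
$\mathbb F_p$. No column of any $\B_t$ is zero, by \eqref{compat}. So \eqref{mut} reduces
to classical mutation, with an algebraically independent new cluster. It follows that all
tori define the same $\pi$-adic valuation on $\FF$. Hence $U/\pi U$ embeds in the upper
cluster algebra over $\mathbb F_p$. It contains all cluster variables, so
$U/\pi U=\Acl_p$. In the same way $C/\pi C$ is the subring $\Acl_p^\ell\cong\Acl_p$ of
$\ell$-th powers, and it equals $\bigcap_tC_t/\pi C_t$.

The argument of Sect.~\ref{proofB} uses only \eqref{tau} and \eqref{gen}, so it applies
unchanged modulo $\pi$. It shows that the image of $J$ cuts out the locus where $\Acl_p$
is not free over $\Acl_p^\ell$. By Kunz's theorem \cite{K}, this is the singular locus.
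\end{proof}

\section{Discriminants of quantum unipotent cells}
In this section we prove Theorem~\ref{D}. We take $R=\Z[\zeta]$ and write
$A=A_\ep(\n_+(w))$ for the specialization at $q^{1/2}=\zeta$ of the dual integral form.

\subsection{The cluster structure}
Let $(a_{ij})$ be the Cartan matrix, put $w_{\leq k}=s_{i_1}\cdots s_{i_k}$, and call
$i_j$ the \emph{color} of the index $j$. The following facts hold for all $\ell\geq1$, by
\cite[Sects.~6, 7]{GY} and by \cite[Theorem 8.4]{NTY} and its proof. The overall signs of
$\La$ and $\B$ depend on conventions and play no role.
\begin{enumerate}
\item[(a)] $A$ is a root of unity quantum cluster algebra with $\inv=\varnothing$,
$d_k=2\mathsf d_{i_k}$ and
\begin{equation}\label{Law}
\La(e_k,e_j)=\pm\big((w_{\leq k}+1)\varpi_{i_k},\,(w_{\leq j}-1)\varpi_{i_j}\big),
\qquad j<k .
\end{equation}
There is one frozen variable of each color $i\in\mathcal S(w)$, and it is $\doteq D_i$.
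\item[(b)] Each entry $b_{jk}$ is $0$, or $\pm1$ with $i_j=i_k$, or $\pm a_{i_ji_k}$.
Which case and sign occur depends only on the word $(i_1,\dots,i_N)$. No column is zero.
\item[(c)] The ordered monomials $F^a=F_1^{a_1}\cdots F_N^{a_N}$ form an $R$-basis of $A$.
Up to a power of $\zeta$, each $F_j$ is a cluster variable in a position of color $i_j$.
It is reached by a mutation sequence that depends only on the word.
\end{enumerate}

\subsection{Proof of Theorem \ref{D}}
Put $r(j)=r_{i_j}$, so that $r(k)=\ell_k$ for $k\in\ex$. Let
$P_0=\bigoplus_j\Z\,r(j)e_j\subseteq P$. Since $\mathsf d_ia_{ij}=\mathsf d_ja_{ji}$, the
numbers $a_{ij}r_j/r_i$ are integers. They form a generalized Cartan matrix, symmetrized
by the $\mathsf d_ir_i^2$, with the same Coxeter group. By (b), its exchange matrix for
our word is $(b_{jk}r(k)/r(j))$. In particular $Q\subseteq P_0$. The elements
$z_t^{r(j)e_j}\in\FF^\vee$ are the classical cluster variables for this matrix. Let
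$\LL_t$ be the corresponding mixed Laurent rings over $R$, and let $V=\bigcap_t\LL_t$.

By (a) and (c) for the new Cartan matrix and $\ell=1$, these cluster variables generate a
polynomial ring $\Z[v_1,\dots,v_N]$. By (c) and Theorem~\ref{Frob},
$\Phi(v_j)\doteq F_j^{r(j)}$. We claim that $V=R[v_1,\dots,v_N]$. The argument is that of
\cite{GLS}. A divisor of a cluster variable in $\Z[v_1,\dots,v_N]$ is, up to sign, a
Laurent monomial in a cluster containing that variable. Its exponents are nonnegative, by
the Laurent phenomenon for this seed and its neighbors. So cluster variables are prime.
Suppose that a reduced fraction lies in the mixed Laurent rings over $\Z$ of the initial
seed and of its neighbors. Its denominator divides a monomial in the initial exchangeable
variables. It is not divisible by the $k$-th one, because of the $k$-th neighbor. So the
fraction is a polynomial. This finite intersection commutes with the flat extension
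$\Z\subseteq R$, which proves the claim.

(1) The ring $Z_0=\Phi(V)$ thus has a basis of ordered monomials in the $F_j^{r(j)}$. In
every seed, $\Phi(v_j)$ is a central element times a monomial. So $F_j^{r(j)}$ commutes
with every cluster variable up to a power of $\zeta$, and (c) gives
\begin{equation}\label{PBW}
A=\bigoplus_{0\leq a_j<r(j)}F^aZ_0 .
\end{equation}
Inverting the central elements $x_{t,k}^\ell\in Z_0$, $k\in\ex$, we obtain
$\TT_t=\bigoplus_aF^a\Phi(\LL_t)$ for every $t$. All these decompositions are central
localizations of \eqref{PBW}, so the coefficients of an element do not depend on $t$.
Therefore
\[
\bigcap_t\TT_t=\bigoplus_aF^a\Phi(V)=A .
\]
The formula in (1) now follows from Theorem~\ref{B}, Corollary~\ref{center} and (a).

(2) The pairing of $u\varpi_i$ with the root lattice takes values in $\mathsf d_i\Z$, for
every Weyl group element $u$. Moreover $(u-1)\varpi_i$ is an integer combination of Weyl
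conjugates of $\alpha_i$, so its pairing with every weight lies in $\mathsf d_i\Z$. Hence
\eqref{Law} is divisible by both $\mathsf d_{i_j}$ and $\mathsf d_{i_k}$. For odd $\ell$ we
have $\ep^{\mathsf d_ir_i}=1$, so $P_0\subseteq K$. Thus $L=P_0$ is admissible. Since
$EP_0=P_0$ for every mutation, $L_t=P_0$ for all $t$, and $C=\Phi(V)=Z_0$. For this lattice
$n=\prod_jr(j)$, and $m_i=r_i$ for the frozen variable of color $i$. By \eqref{PBW}, $A$ is
free over the polynomial ring $Z_0$. By Theorem~\ref{B}(2), its discriminant is $\Delta$ up
to a unit of $Z_0$, that is, up to a unit of $R$. \qed

\end{document}
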